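\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Minimal multiplicity for random coverings of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place arcs of lengths $\ell_1\ge\ell_2\ge\cdots$, tending to zero, independently and uniformly on a circle of length one. Let $M_n$ be the minimum, over all points of the circle, of the number of arcs among the first $n$ that contain the point. Shepp's theorem decides whether $M_n\to\infty$. We show that whenever it does, $M_n$ is almost surely asymptotic to a deterministic sequence given by a variational formula, with no regularity assumption on the lengths. In the critical case $\ell_n=1/n$ we obtain $M_n=\frac{\log\log\log n}{\log 2}+O(1)$, and for $\ell_n=\frac1n-\frac1{n\log n}$ we obtain $M_n=\log^*n+O(1)$.
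\end{abstract}

\section{Introduction and main results}\label{introsec}

In the \emph{Dvoretzky covering} \cite{dvoretzky}, open arcs $I_n=(\omega_n,\omega_n+\ell_n)$ are placed on the circle $\T=\mathbb R/\mathbb Z$, where the lengths are given and $\omega_1,\omega_2,\ldots$ are independent and uniform. After work of Billard \cite{billard}, Mandelbrot \cite{mandelbrot} and others (see \cite{kahanebook}), Shepp \cite{shepp} proved for non-increasing lengths that almost surely every point is covered infinitely often if and only if
\begin{equation}\label{shepp}
\sum_{n\ge1}n^{-2}e^{m_n}=\infty,\qquad\text{where } m_n=\ell_1+\cdots+\ell_n .
\end{equation}

Carleson then asked how large the infinite collection of arcs covering a point must be; see \cite{fankahane,fan,barralfan}. In its uniform version this is a question about the growth of
\[M_n=\min_{t\in\T}N_n(t),\qquad\text{where } N_n(t)=\#\{i\le n:t\in I_i\},\]
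or equivalently of the time $T_k=\min\{n:M_n\ge k\}$ needed to cover the circle $k$ times. By compactness, Shepp's theorem says that \eqref{shepp} holds exactly when $M_n\to\infty$. For $\ell_n=\alpha/n$ with $\alpha>1$, Fan and Kahane \cite{fankahane} showed that $M_n$ has order $\log n$. To our knowledge, even the order of $M_n$ has remained unknown at the threshold $\alpha=1$. Here we determine $M_n$ to first order for every sequence of lengths.

Throughout we assume that $1/4\ge\ell_1\ge\ell_2\ge\cdots$, that $\ell_n\to0$, and that \eqref{shepp} holds. The bound on $\ell_1$ is harmless, since deleting finitely many arcs changes $M_n$ by a bounded amount. We measure time by the total length of the arcs used so far. Put $m_0=0$ and $\lambda(0)=1/4$, let $\lambda(s)=\ell_n$ for $s\in(m_{n-1},m_n]$, and define
\[K_x(h)=\exp\Big(\int_0^x\Big(1-\frac{h}{\lambda(s)}\Big)_+ds\Big),\qquad \Phi(x)=\int_0^1K_x(h)\,dh .\]
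Thus $K_{m_n}(h)=\exp\sum_{i\le n}(\ell_i-h)_+$ is the classical covering kernel, and \eqref{shepp} is equivalent to $\Phi(x)\to\infty$ \cite{shepp}. Call a sequence of real numbers $\Delta_1,\ldots,\Delta_k\ge1$ \emph{admissible} if
\begin{equation}\label{adm}
\Phi(\Delta_1+\cdots+\Delta_j)\le e^{j}\,\Delta_1\cdots\Delta_{j-1}\qquad\text{for }1\le j\le k.
\end{equation}
For $x>0$, let $\kappa(x)$ be the least number of terms in an admissible sequence whose sum is at least $x$.

\begin{thm}\label{mainthm}
For every such sequence of lengths,
\[\lim_{n\to\infty}\frac{M_n}{\kappa(m_n)}=1\qquad\text{almost surely.}\]
\end{thm}

Near the threshold we can be more precise. Let $\log^*n$ be the number of times that the logarithm must be applied to $n$ to reach a value at most $1$.

\begin{thm}\label{critthm}
Suppose that $\ell_n=\frac1n-\frac{\beta}{n\log n}$ for all large $n$, where $\beta\le1$. The following hold almost surely, with random implicit constants.
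\begin{enumerate}
\item[(a)] If $\beta<1$ and $b=(2-\beta)/(1-\beta)$, then $b^{-k}\log\log T_k$ converges to a random limit $V\in(0,\infty)$, and
\[M_n=\frac{\log\log\log n}{\log b}+O(1).\]
\item[(b)] If $\beta=1$, then $M_n=\log^*n+O(1)$.
\end{enumerate}
In both cases there is a single point $t\in\T$ with $N_n(t)=M_n+O(1)$ as $n\to\infty$.
\end{thm}

For $\beta>1$ condition \eqref{shepp} fails. The case $\beta=0$ is $\ell_n=1/n$, where a typical point is covered about $\log n$ times, yet covering every point $k$ times takes $\exp\exp((V+o(1))2^k)$ arcs. It is perhaps unexpected that one formula describes the logarithmic, triply logarithmic and $\log^*$ regimes, as well as sequences that oscillate between them.

Section \ref{bgsec} recalls earlier work, explains where \eqref{adm} comes from, and lists some remaining questions. Section \ref{toolsec} contains our estimates for points that are covered at prescribed times. The two halves of Theorem \ref{mainthm} occupy Sections \ref{lbsec} and \ref{ubsec}, and Theorem \ref{critthm} is proved in Section \ref{critsec}.

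\section{Background, heuristic and open questions}\label{bgsec}

The notation $f\asymp g$ means that $f/g$ is bounded away from $0$ and $\infty$. Constants $C$ may change from line to line and may depend on the lengths. Empty products equal $1$. We put $X_0=0$ and $X_k=m_{T_k}$, so that $M_n\ge k$ if and only if $X_k\le m_n$. We also put
\[Q_n=\sum_{i\le n}\ell_i^2,\qquad E_n=\sum_{i\le n}\ell_i\,i^{-1/3}.\]
The function $K_x(h)$ is non-increasing in $h$, and $\Phi$ is continuous and strictly increasing, with
\begin{equation}\label{lip}
\Phi(0)=1,\qquad \Phi(x+y)\le e^y\Phi(x)\quad\text{for }x,y\ge0.
\end{equation}

\subsection{Background}

The closest earlier results are those of Fan and Kahane \cite{fankahane}, Fan \cite{fan} and Barral and Fan \cite{barralfan}. For $\ell_n=\alpha/n$, the last two papers show that the points with $N_n(t)\sim\theta m_n$ form a set of Hausdorff dimension $1-\alpha(1-\theta+\theta\log\theta)$, for a range of $\theta$ in \cite{fan} and whenever this number is positive in \cite{barralfan}. Barral and Fan also treat more general sequences. This multifractal theory measures $N_n(t)$ on the scale of its mean $m_n$, so it does not give the order of $M_n$ when $M_n=o(m_n)$. In Section \ref{critsec} we check that for $\alpha>1$ our formula returns the left endpoint of their spectrum.

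The criterion for covering has been extended to compact subsets of $\T$ by Kahane \cite{kahane90}, and recently to arbitrary laws for the centres by Anttila and Myllyoja \cite{am} and to balls in higher dimensions by Zhou \cite{zhou}. Those theorems concern whether covering occurs, rather than its multiplicity.

Theorem \ref{critthm} has a counterpart on trees. Bramson \cite{bramson} found that the minimum of a branching random walk with non-negative integer steps, whose zero steps form a critical branching process, grows like $\log\log n/\log2$. See Pemantle and Peres \cite{pp} for related criteria on inhomogeneous trees. As in Bramson's work, and in that of Roberts \cite{roberts} on cover times, we proceed by induction on the number of faults allowed. As in \cite{roberts}, we do this along deterministic scales and sum the probabilities of a first failure. Our use of a convex minorant parallels the optimal paths for time-inhomogeneous branching random walks; see Mallein \cite{mallein}. No branching process results are used below.

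Our upper bound uses Billard's second moment method \cite{billard} and the classical comparison with a Poisson covering. The lower bound rests on Shepp's argument with the first uncovered point \cite{shepp}. We include a proof of the version we need.

\begin{lem}[Shepp]\label{shepplem}
Let $\mathcal I$ be a finite set of indices and $J$ a closed arc of length $a\in(0,1/4]$. Then
\[\P\Big(J\not\subset\bigcup_{i\in\mathcal I}I_i\Big)\le 2a\Big(\int_0^a\exp\sum_{i\in\mathcal I}\big((\ell_i-h)_+-4\ell_i^2\big)\,dh\Big)^{-1}.\]
\end{lem}

\begin{proof}
Take $J=[0,a]$ and use only the arcs indexed by $\mathcal I$. A given point is uncovered with probability $p=\prod(1-\ell_i)$. Two points at distance $h\le a$ are both uncovered with probability $p^2U(h)$, where
\[U(h)=\prod_{i\in\mathcal I}\frac{1-\ell_i-\min(\ell_i,h)}{(1-\ell_i)^2}\ge\exp\sum_{i\in\mathcal I}\big((\ell_i-h)_+-4\ell_i^2\big).\]
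Here we used $-u-u^2\le\log(1-u)\le-u$ for $0\le u\le1/2$.

Let $F\subset J$ be finite, and let $A_t$ be the event that $t$ is the first uncovered point of $F$. Given that $t$ is uncovered, the arcs remain independent. We may condition further on $t+h$ being uncovered by resampling each arc that contains $t+h$ until it misses both points. An arc that misses $t$ and contains $t+h$ is too short to meet $[0,t)$. So the resampling cannot destroy $A_t$, and therefore
\[\P(A_t,\ t+h\text{ uncovered})\ge\P(A_t)\,pU(h).\]
Integrate over $h\in[0,a]$ and sum over $t\in F$. The expected uncovered length in $[0,2a]$ is $2ap$, so
\[2ap\ge\P(F\text{ is not covered})\,p\int_0^aU(h)\,dh.\]
Finally let $F$ increase to a dense subset of $J$. This suffices because, almost surely, if $J$ is not covered then it contains an uncovered interval.
\end{proof}

\subsection{Heuristic}

This subsection is only motivation. A fixed point is covered at the times of an approximately Poisson process of rate one. The uncovered set at time $x$ thus has expected measure about $e^{-x}$. Its measure multiplied by $e^x$, which we call its mass, behaves like a critical branching process run for time $\Phi(x)$. A set of mass $w$ should therefore survive until $\Phi(x)$ is comparable to $w$.

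Now allow each point to be covered once during a time window of length $\Delta$. This multiplies the expected mass by $\Delta$. If we pool $r$ consecutive windows of this length and allow $r$ arcs in total, then the factor is $(r\Delta)^r/r!\approx(e\Delta)^r$. So each arc we allow is worth up to $e\Delta$. Condition \eqref{adm} says that the mass gained from the first $j-1$ arcs is enough to survive to the end of the $j$th window.

When $\ell_n=1/n$ we have $\Phi(x)\asymp x$. A mass $w$ lives for a time of order $w$, during which it feeds the next level with a mass of order $w^2$. Repeated squaring reaches time $m_n\approx\log n$ after $\log\log\log n/\log2$ steps. When $\Phi(x)\asymp\log x$, the lifetime is exponential in $w$, and we obtain a tower instead.

Two difficulties arise for general lengths. Many arcs may have nearly the same length, so that nearby points are only partly correlated over long stretches of time, and a comparison with a dyadic tree loses too much. Proposition \ref{quotaprop} handles this by rescaling the distance in the exact kernel. Also, the first moment counts all histories of a point, whereas the second moment uses one family of windows. A convex minorant connects the two.

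\subsection{Open questions}

It would be interesting to identify the law of $V$, and to find the order of $M_n-\kappa(m_n)$ for general lengths. One may also ask for the analogue of Theorem \ref{mainthm} for balls in higher dimensions. The proof of Lemma \ref{shepplem} uses the order on the line, but the survival estimates in \cite{zhou} might provide a substitute.

\section{Points covered at prescribed times}\label{toolsec}

\subsection{Deadlines for the first $k$ arcs}

For $0<x_1\le\cdots\le x_k$, let $W(x_1,\ldots,x_k)$ be the volume of the polytope
\[\{0<s_1<\cdots<s_k: s_j\le x_j\text{ for every }j\}.\]
When $k=0$ we set $W=1$ and $x_0=0$. If the circle has been covered $j$ times by time $x_j$ for each $j\le k$, then the history of every point lies in this polytope. This gives the following bound on the next covering time.

\begin{prop}\label{deadlineprop}
Let $k\ge0$ and $x>x_k$, and let $n$ be the largest index with $m_n\le x$. Then
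\[\P(X_j\le x_j\text{ for all }j\le k,\ X_{k+1}>x)\le 30(k+1)e^{m_k+4Q_n}\,\frac{W(x_1,\ldots,x_k)}{\Phi(x)-\Phi(x_k)}.\]
\end{prop}

\begin{proof}
On this event some point lies in exactly $k$ of the first $n$ arcs. Their indices $i_1<\cdots<i_k$ satisfy $i_j\le T_j$, so $m_{i_j}\le x_j$. Call such a $k$-tuple allowed. The boxes $\prod_j(m_{i_j-1},m_{i_j}]$ are disjoint subsets of the polytope, so
\begin{equation}\label{boxes}
\sum_{\text{allowed}}\ell_{i_1}\cdots\ell_{i_k}\le W(x_1,\ldots,x_k).
\end{equation}

Put $a=\lambda(x_k)/(k+1)$, and cover $\T$ by at most $2/a$ closed arcs of length $a$. Fix one of these, $J$, and an allowed tuple. Since $\ell_{i_j}\ge\lambda(x_k)$, the probability that $I_{i_1},\ldots,I_{i_k}$ all meet $J$ is $\prod_j(\ell_{i_j}+a)\le e\prod_j\ell_{i_j}$. The other arcs with index at most $n$ are independent of these. As $\sum_j\ell_{i_j}\le m_k$ and $K_x\le eK_{m_n}$, Lemma \ref{shepplem} shows that they fail to cover $J$ with probability at most
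\[2a\,e^{1+m_k+4Q_n}\Big(\int_0^aK_x(h)\,dh\Big)^{-1}.\]
Now $K_x$ is non-increasing, and $K_x(h)=K_{x_k}(h)$ for $h\ge\lambda(x_k)$. Hence
\[(k+1)\int_0^aK_x(h)\,dh\ge\int_0^{\lambda(x_k)}K_x(h)\,dh\ge\Phi(x)-\Phi(x_k).\]
Sum over $J$ and over the allowed tuples, using \eqref{boxes} and $4e^2<30$.
\end{proof}

\subsection{Quotas in successive windows}

To construct rarely covered points we pass to Poisson arcs. Let $\cP$ be a Poisson process on $\T\times(0,\infty)$ with intensity $d\omega\,ds/\lambda(s)$. We view $(\omega,s)$ as the arc $(\omega,\omega+\lambda(s))$ arriving at time $s$. Each fixed point is then covered at rate one. Let $\cP'$ be an independent Poisson process whose intensity, for $s\in(m_{n-1},m_n]$, is $n^{-1/3}$ times that of $\cP$. The number of arcs of $\cP'$ that cover a fixed point by time $m_n$ is Poisson with mean $E_n$.

\begin{lem}\label{couplinglem}
There is a coupling and an almost surely finite $i_0$ such that, for all $n$ and $t$,
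\[N_n(t)\le i_0+\#\{\text{arcs of $\cP\cup\cP'$ that arrive by time $m_n$ and contain $t$}\}.\]
\end{lem}

\begin{proof}
List the arcs of $\cP\cup\cP'$ in order of arrival. Their left endpoints are independent and uniform, and we use them as $\omega_1,\omega_2,\ldots$. The number of arrivals by time $m_i$ is Poisson with mean between $i+i^{2/3}$ and $2i$. It is less than $i$ with probability at most $\exp(-i^{1/3}/4)$. By Borel--Cantelli, for all $i$ larger than some $i_0$ the $i$th arc arrives by time $m_i$. It then has length at least $\ell_i$, and so contains $I_i$.
\end{proof}

Take $0<D=z_0<z_1<\cdots<z_p$. Give the \emph{window} $(z_{j-1},z_j]$, of length $L_j$, an integer \emph{quota} $r_j\ge1$ and the \emph{weight} $w_j=L_j^{r_j}/r_j!$. Fix $L_*\ge0$, and suppose that each window is assigned one of two types:
\[\text{type I: } r_j=1\text{ and }L_j\ge8;\qquad\qquad\text{type II: } r_j\le L_j\le L_*.\]
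Let $G$ be the set of points covered, for every $j$, by exactly $r_j$ arcs of $\cP$ arriving in the $j$th window.

\begin{prop}\label{quotaprop}
Suppose that $H\ge2$, and that $H$ is at least $D$ plus the total length of the windows of type II. Then
\[\P(G=\emptyset)\le 6He^{L_*-D}\sum_{j=1}^p\frac{\Phi(z_j)}{w_1\cdots w_{j-1}}.\]
\end{prop}

\begin{proof}
Fix two points at distance $h\in(0,1/2]$, and a window $B$ with length $L$, quota $r$ and weight $w$. Put
\[\rho=\frac1L\int_B\Big(1-\frac h{\lambda(s)}\Big)_+ds,\qquad\delta=1-\rho.\]
The numbers of arcs from $B$ that cover both points, only the first, and only the second are independent Poisson variables with means $\rho L$, $\delta L$ and $\delta L$. Each point meets the quota with probability $e^{-L}w$. Let $\Gamma_B(h)$ be the probability that both do, divided by $(e^{-L}w)^2$.

If $\rho=0$ then $\Gamma_B=1$, and always $\Gamma_B\le e^L/w$. For type I we have exactly $\Gamma_B=e^{\rho L}(\rho/L+\delta^2)$. Since $L\ge8$, we have $\rho+L\delta^2\le1+(\delta L)^2/8\le e^{\delta L/2}$. Thus
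\begin{equation}\label{typeI}
\Gamma_B\le e^{\rho L}\quad\text{and}\quad\Gamma_B\le e^{L-\delta L/2}/w\qquad\text{for type I.}
\end{equation}

We compare these bounds with the kernel at distance $h/H$. Let $f(s)=(1-h/(H\lambda(s)))_+$. If $\lambda>h$ throughout $B$, then $\int_Bf=L-\delta L/H$, and so
\begin{equation}\label{full}
\Gamma_B\le\frac1w\exp\Big(\int_Bf\Big)\ \text{ for type I},\qquad
\Gamma_B\le\frac1w\exp\Big(\int_Bf+\frac LH\Big)\ \text{ for type II}.
\end{equation}

Let $\Gamma(h)$ be the product of $\Gamma_B(h)$ over all windows. If no window contains a time $s$ with $\lambda(s)>h$, then $\Gamma(h)=1$. Otherwise let the $j$th window be the last that does. Later windows contribute a factor $1$, and \eqref{full} applies to the earlier ones. The $j$th window $B$ contributes at most $\exp(L_*+\int_Bf)$. This follows from \eqref{typeI} for type I, and from $w\ge1$ for type II. Also $\lambda>h$ on $(0,D]$, so $\int_0^Df\ge D-D/H$. By the choice of $H$,
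\[\Gamma(h)\le e^{1+L_*-D}\,\frac{K_{z_j}(h/H)}{w_1\cdots w_{j-1}}.\]
If $Z$ is the Lebesgue measure of $G$, it follows that
\[\frac{\E[Z^2]}{\E[Z]^2}=2\int_0^{1/2}\Gamma(h)\,dh\le1+2He^{1+L_*-D}\sum_{j=1}^p\frac{\Phi(z_j)}{w_1\cdots w_{j-1}}.\]
Chebyshev's inequality now gives the result.
\end{proof}

\subsection{Admissible sequences}

We refer to the terms $\Delta_j$ as \emph{steps}, and write $y_j=\Delta_1+\cdots+\Delta_j$. By \eqref{lip}, the single step $1$ is admissible, and appending a step $1$ preserves admissibility. So $\kappa$ is finite and non-decreasing, and $\kappa(x+1)\le\kappa(x)+1$. Since $\Phi$ is unbounded, the $j$th step of an admissible sequence is bounded in terms of $j$, and so $\kappa(x)\to\infty$. Consequently, for each $k\ge1$, the set $\{n\ge1:\kappa(m_n)=k\}$ is a non-empty finite interval of integers.

We first check that the error terms in the previous two subsections are negligible.

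\begin{lem}\label{errorlem}
As $n\to\infty$, $Q_n+E_n=o(\kappa(m_n))$.
\end{lem}

\begin{proof}
Let $n'$ be the largest $i\le n$ with $\ell_i>i^{-3/4}$, or $0$ if there is none. The indices above $n'$ contribute a bounded amount to $Q_n+E_n$. Since $\ell_i^2+\ell_ii^{-1/3}=o(\ell_i)$, for each $\eta>0$ we have $Q_n+E_n\le C_\eta+\eta m_{n'}$. It suffices to show that $x=m_{n'}$ satisfies $x\le C\kappa(x)$ when $n'\ge1$.

We have $x\ge(n')^{1/4}$ and $K_x(h)\ge e^{x-n'h}$. Hence $\Phi(x)\ge e^{x-1}/n'\ge e^{x-1}/x^4$. On the other hand, an admissible sequence with $k=\kappa(x)$ steps and sum at least $x$ has $y_{k-1}<x$. Using $e\Delta\le2e^{\Delta/2}$, we get $\Phi(x)\le e^k\Delta_1\cdots\Delta_{k-1}\le e\,2^ke^{x/2}$. Together these bounds give $x\le Ck$.
\end{proof}

For $A\ge0$, call a sequence \emph{$A$-admissible} if \eqref{adm} holds with its right-hand side multiplied by $e^A$. The next lemma shows that a few extra steps at the start can turn such a loss into a gain.

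\begin{lem}\label{gainlem}
Let $\Delta_1,\ldots,\Delta_k$ be $A$-admissible, let $B\ge0$, and put $S=A+B+1$. There exist $D\ge1$, $q\in\{0,\ldots,k\}$ and $\Delta'_1,\ldots,\Delta'_q\ge1$ such that
\[D+\Delta_1'+\cdots+\Delta'_q=y_k,\qquad D+q\le k+\sqrt{2kS}+4S,\]
and
\begin{equation}\label{gain}
\Phi(D+\Delta'_1+\cdots+\Delta'_j)\le e^{D-B+j}\Delta'_1\cdots\Delta'_{j-1}\qquad\text{for }1\le j\le q.
\end{equation}
In particular,
\begin{equation}\label{stable}
\kappa(y_k)\le k+\sqrt{2k(A+1)}+4A+5.
\end{equation}
\end{lem}

\begin{proof}
Let $g(u)=u-1-\log u$ and $\sigma_j=g(\Delta_1)+\cdots+g(\Delta_j)$, so that $e^j\Delta_1\cdots\Delta_j=e^{y_j-\sigma_j}$. For $u\ge1$ we have $g(u)\ge(u-1)^2/(2u)$, which implies $u-1\le\sqrt{2g(u)}+2g(u)$. By Cauchy--Schwarz,
\begin{equation}\label{cost}
y_j\le j+\sqrt{2k\sigma_j}+2\sigma_j.
\end{equation}
If $\sigma_k\le S$, take $D=y_k$ and $q=0$. Otherwise let $i$ be the first index with $\sigma_i>S$.

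If $\Delta_i<2S$, take $D=y_i$ and use the steps $\Delta_{i+1},\ldots,\Delta_k$. Then \eqref{gain} holds because $e^{A+i}\Delta_1\cdots\Delta_i=e^{A+D-\sigma_i}\le e^{D-B}$.

If $\Delta_i\ge2S$, take $D=y_{i-1}+S$ and use the steps $\Delta_i-S,\Delta_{i+1},\ldots,\Delta_k$. Then \eqref{gain} holds because $e^{A+i-1}\Delta_1\cdots\Delta_{i-1}\le e^{D-B-1}$ and $\Delta_i\le2(\Delta_i-S)$.

In both cases $D\le y_{i-1}+2S$ and $q\le k-i+1$. The bound on $D+q$ follows from \eqref{cost} with $j=i-1$. Finally, take $B=0$. By \eqref{lip} and \eqref{gain}, the sequence of $\lceil D\rceil$ ones followed by $\Delta'_1,\ldots,\Delta'_q$ is admissible, which proves \eqref{stable}.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{mainthm}}\label{lbsec}

Fix $\eps\in(0,1)$. For large $k$, let $n$ be the smallest index with $\kappa(m_n)=k$. As $M_n$ is non-decreasing, it is enough to prove that almost surely $M_n\ge(1-11\sqrt\eps)k$ for all large $k$.

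Set $x_0=0$, and define $x_1<x_2<\cdots$ recursively by
\begin{equation}\label{barrier}
\Phi(x_{j+1})=\Phi(x_j)+e^{\eps k}W_j+e^{j+1},\qquad W_j=W(x_1,\ldots,x_j).
\end{equation}
By \eqref{lip}, $x_j\ge j$. Let $r$ be the largest $j\le k$ with $x_j\le m_n$. Summing Proposition \ref{deadlineprop} over the first missed deadline gives
\[\P(X_j>x_j\text{ for some }j\le r)\le30k^2e^{m_k+4Q_n-\eps k}.\]
We have $m_k=o(k)$ because $\ell_i\to0$, and $Q_n=o(k)$ by Lemma \ref{errorlem}. The bound is therefore summable in $k$. So almost surely $M_n\ge r$ for all large $k$.

It remains to bound the deterministic number $r$ from below. We may assume that $p=r+1\le k$, so that $x_p>m_n$. Let $(y_j)_{j=0}^p$ be the greatest convex minorant of $(x_j)_{j=0}^p$, and put $\Delta_j=y_j-y_{j-1}$. Then $y_0=0$ and $y_p=x_p$. Also $y_j\ge j$, so $1\le\Delta_1\le\cdots\le\Delta_p$. We claim that this sequence is $2\eps k$-admissible.

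Define a non-increasing function $\theta$ on $(0,y_p]$ by $\theta(s)=1/\Delta_i$ for $s\in(y_{i-1},y_i]$. For each $i$ there is $c\ge i$ with $\Delta_c=\Delta_i$ and $y_c=x_c$, namely the right endpoint of the linear piece containing the $i$th step. Hence
\begin{equation}\label{tilt}
\Delta_i\,\theta(s)\ge1\qquad\text{whenever }0<s\le x_i.
\end{equation}
Fix $j\in\{1,\ldots,p\}$, and choose $q$ with $x_q<y_j\le x_{q+1}$. Since $y_j\le x_j$, we have $q\le j-1$. For $i\le q$, every coordinate in the polytope defining $W_i$ is less than $y_j$. So \eqref{tilt} gives
\[W_i\le\Delta_1\cdots\Delta_i\,\frac1{i!}\Big(\int_0^{y_j}\theta(s)\,ds\Big)^i=\Delta_1\cdots\Delta_i\,\frac{j^i}{i!}\le e^j\Delta_1\cdots\Delta_{j-1}.\]
By \eqref{barrier},
\[\Phi(y_j)\le\Phi(x_{q+1})=1+\sum_{i=0}^q\big(e^{\eps k}W_i+e^{i+1}\big)\le(1+2ke^{\eps k})\,e^j\Delta_1\cdots\Delta_{j-1},\]
which proves the claim for large $k$. Applying \eqref{stable}, we obtain
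\[k=\kappa(m_n)\le\kappa(y_p)\le r+1+\sqrt{2k(2\eps k+1)}+8\eps k+5.\]
Thus $r\ge(1-11\sqrt\eps)k$ for large $k$, as required.\qed

\section{Proof of the upper bound in Theorem \ref{mainthm}}\label{ubsec}

Fix $\eps\in(0,1)$. This time let $n$ be the largest index with $\kappa(m_n)=k$. We show that almost surely $M_n\le(1+10\sqrt\eps)k$ for all large $k$.

Take an admissible sequence with $k$ steps and sum at least $m_n$, and apply Lemma \ref{gainlem} with $A=0$ and $B=\eps k$. For large $k$ this gives $D$ and $\Delta'_1,\ldots,\Delta'_q$ satisfying \eqref{gain}, with $q\le k$ and
\begin{equation}\label{budget}
D+q\le(1+7\sqrt\eps)k.
\end{equation}
Lay these steps end to end starting from time $D$; they reach at least time $m_n$. We shall arrange them into windows.

Choose an integer $R$ with $\log(e\sqrt R)\le\eps R/2$, and put $\Lambda=4(e^2\sqrt R)^R$. Call a step \emph{long} if its length is at least $\Lambda$, and \emph{short} otherwise. The windows are as follows.
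\begin{itemize}
\item Cut each maximal run of short steps into consecutive groups of $R$ steps, the last group possibly being smaller. A group of $r$ steps forms a window of type II with quota $r$. We take $L_*=R\Lambda$.
\item Cut the long steps numbered $1,R+1,2R+1,\ldots$ into two equal halves. Each half, and each remaining long step, forms a window of type I.
\end{itemize}
There are at most $2k$ windows, and the sum of their quotas is at most $q+\lceil q/R\rceil\le q+\eps k+1$.

We compare the weights with $P_i=e^i\Delta'_1\cdots\Delta'_i$. By the AM--GM inequality and $r!\le e\sqrt r\,(r/e)^r$, the weight of a group is at least the product of $e\Delta'$ over its steps, divided by $e\sqrt R$. An uncut long step has weight $\Delta'$. The two halves of a cut step have weights whose product is $(\Delta')^2/4\ge\Delta'\Lambda/4$.

Suppose that the first $i$ steps make up a whole number of windows, and that $l$ of them are long. They contain at most $k/R+l+1$ groups and at least $l/R$ cut steps. The product of the weights of these windows is therefore at least
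\begin{equation}\label{weights}
P_i\,(e\sqrt R)^{-k/R-l-1}e^{-l}(\Lambda/4)^{l/R}=P_i\,(e\sqrt R)^{-k/R-1}\ge P_i\,\frac{e^{-\eps k/2}}{e\sqrt R}.
\end{equation}

Now consider the $j$th window $(z_{j-1},z_j]$, and suppose that it begins at the start or the midpoint of step $i+1$. All weights are at least $1$, so $w_1\cdots w_{j-1}$ is bounded below by \eqref{weights}. The window either lies within step $i+1$ or consists of at most $R$ short steps. Hence \eqref{gain} gives $\Phi(z_j)\le e^{D-\eps k}(e\Lambda)^RP_i$, and so
\[\frac{\Phi(z_j)}{w_1\cdots w_{j-1}}\le C_\eps\,e^{D-\eps k/2}.\]
Proposition \ref{quotaprop}, with $H=2+D+\Lambda k$, now yields
\[\P(G=\emptyset)\le C_\eps\,k^2e^{-\eps k/2}.\]
(If $q=0$ there are no windows and $G=\T$.)

When $G$ is non-empty, choose $t\in G$ using only the arcs of $\cP$ arriving after time $D$. Consider the arcs of $\cP$ arriving by time $D$, together with those of $\cP'$ arriving by time $m_n$. Given $t$, the number of these that cover $t$ is Poisson with mean $D+E_n$. Since $D\le8k$, and $E_n=o(k)$ by Lemma \ref{errorlem}, the probability that this number exceeds $D+\eps k$ is exponentially small in $k$.

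By Borel--Cantelli, Lemma \ref{couplinglem} and \eqref{budget}, almost surely for all large $k$,
\[M_n\le i_0+(D+\eps k)+(q+\eps k+1)\le(1+10\sqrt\eps)k.\]
Letting $\eps\to0$ finishes the proof of Theorem \ref{mainthm}.\qed

\section{Regular lengths and the proof of Theorem \ref{critthm}}\label{critsec}

\subsection{Computing $\Phi$}

Suppose that $n\ell_n$ is bounded. For $i<n$ and $\ell_{i+1}\le h<\ell_i$ we have $K_{m_n}(h)=e^{m_i-ih}\asymp e^{m_i}$. Similarly $K_{m_n}(h)\asymp e^{m_n}$ for $h<\ell_n$. Summation by parts gives
\begin{equation}\label{phireg}
\Phi(m_n)\asymp1+\sum_{i<n}(\ell_i-\ell_{i+1})e^{m_i}+\ell_ne^{m_n}\asymp1+\sum_{i\le n}\ell_i^2e^{m_i}.
\end{equation}

As a first example, let $\ell_n=\alpha/n$ for large $n$, with $\alpha>1$. Then $\Phi(x)\asymp e^{cx}$ with $c=1-1/\alpha$. Let $u>1$ solve $cu=1+\log u$. Steps of constant length $u$ are $A$-admissible for a fixed $A$, so \eqref{stable} gives $\kappa(x)\le x/u+O(\sqrt x)$. Conversely, \eqref{adm} and the AM--GM inequality give $\Phi(x)\le e(ex/k)^k$ for $k=\kappa(x)-1$, which forces $x/k\le u+o(1)$. With $\theta=1/u$, Theorem \ref{mainthm} therefore reads
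\[M_n\sim\theta\alpha\log n,\qquad\text{where }\theta\in(0,1)\text{ and }1-\theta+\theta\log\theta=1/\alpha.\]
This is the left endpoint of the spectrum in \cite{fan,barralfan}.

From now on take the lengths of Theorem \ref{critthm}, and put $\gamma=1-\beta$, so that $b=1+1/\gamma$ in case (a). Then $Q_\infty$ and $E_\infty$ are finite, $m_n\sim\log n$, and $e^{m_n}\asymp n(\log n)^{-\beta}$. By \eqref{phireg} and \eqref{lip}, for $x\ge1$,
\[\Phi(x)\asymp x^\gamma\ \text{ in case (a)},\qquad\Phi(x)\asymp1+\log x\ \text{ in case (b)}.\]

\subsection{Bounding the covering times from above}

By Theorem \ref{mainthm} each $X_j$ is finite. Let $a_j$ be the least positive integer with $X_j\le e^{a_j}$, and put $\Pi_k=\prod_{j\le k}a_j^2e^{a_j}$. We claim that almost surely, for all large $k$,
\begin{equation}\label{random}
\Phi(X_{k+1})\le\Phi(e^{a_k})+e^{2k}\Pi_k.
\end{equation}
Indeed, fix a possible value of $(a_1,\ldots,a_k)$. Apply Proposition \ref{deadlineprop} with $x_j=e^{a_j}$, and with $\Phi(x)$ equal to the right-hand side of \eqref{random}. Since $W\le x_1\cdots x_k$ and $m_k\le k/4$, the probability that this value occurs and \eqref{random} fails is at most $C(k+1)e^{-7k/4}\prod_ja_j^{-2}$. The sum over all values is at most $C(k+1)(e^{-7/4}\pi^2/6)^k$. This is summable in $k$, and the claim follows.

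In both cases $\Phi(e^{a_{k+1}})\le C\Phi(X_{k+1})$. So \eqref{random} and induction give a random $C_1<\infty$ such that
\begin{equation}\label{random2}
\Phi(e^{a_{k+1}})\le C_1^{k+1}\Pi_k\qquad\text{for all }k.
\end{equation}

In case (a), put $A_k=a_1+\cdots+a_k$. Taking logarithms in \eqref{random2},
\[\gamma a_{k+1}\le A_k+2\sum_{j\le k}\log a_j+O(k).\]
This shows first that $A_{k+1}=O(A_k)$, so that $\log a_j=O(j)$. It then shows that $A_{k+1}\le bA_k+O(k^2)$. The non-negative sequence $b^{-k}A_k$ thus has summable upward increments, and so it converges. Since $\log X_k=A_k-A_{k-1}+O(1)$, we conclude that
\begin{equation}\label{Vlimit}
b^{-k}\log X_k\to V\in[0,\infty).
\end{equation}

In case (b), \eqref{random2} gives $\log a_{k+1}=O(ka_k)$. So $u_k=\max(k,a_k)^3$ satisfies $u_{k+1}\le e^{u_k}$ for large $k$. Hence $\log^*X_k\le k+O(1)$, and therefore
\begin{equation}\label{logstarlb}
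M_n\ge\log^*m_n-O(1)=\log^*n-O(1).
\end{equation}

\subsection{A point that is rarely covered}

In case (a) let $\zeta_j=4\exp(b^j)$. In case (b) let $\zeta_0=1$ and $\zeta_{j+1}=e^{\zeta_j}$. Take $J$ large, and set $D=\zeta_J$ and $z_i=\zeta_{J+i}$. The windows $(z_{i-1},z_i]$ have lengths $L_i\ge z_i/2\ge8$, and we make them all of type I.

In case (a), since $1/(b-1)=\gamma$,
\[\Phi(z_i)\le C\exp(\gamma b^{J+i}),\qquad L_1\cdots L_{i-1}\ge2^{i-1}\exp\big(\gamma b^{J+i}-\gamma b^{J+1}\big).\]
In case (b), $\Phi(z_1)\le CD$, and $\Phi(z_i)\le CL_{i-1}$ for $i\ge2$. In both cases, then,
\[\frac{\Phi(z_i)}{L_1\cdots L_{i-1}}\le C2^{-i}D^{\gamma+1},\]
with $C$ independent of $i$ and $J$. Apply Proposition \ref{quotaprop} with $H=D$ and $L_*=0$. The sets $G$ decrease as the number $p$ of windows grows. So with probability at least $1-CD^{\gamma+2}e^{-D}$ they are non-empty for every $p$.

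The arcs are open, so for each $i$ the points covered by at most $i$ arcs of $\cP$ arriving in $(D,z_i]$ form a closed set. On the event above, compactness gives a point $t$ that belongs to all these sets. Choose the first such point in $[0,1)$, which depends only on the arcs of $\cP$ arriving after time $D$. The number of other arcs of $\cP\cup\cP'$ that cover $t$ is Poisson with mean $D+E_\infty$, and hence is finite.

We now use Lemma \ref{couplinglem} and let $J\to\infty$. Almost surely there are a point $t$ and a finite integer $C_2$ such that
\[N_n(t)\le j+C_2\qquad\text{whenever }m_n\le\zeta_j.\]

In case (b) this says that $N_n(t)\le\log^*n+O(1)$, which matches \eqref{logstarlb}. In case (a) it says that $N_n(t)\le\log\log m_n/\log b+O(1)$. It also gives $X_{j+C_2+1}>\zeta_j$, so the limit in \eqref{Vlimit} is positive. Inverting \eqref{Vlimit}, we get $M_n=\log\log m_n/\log b+O(1)$. Since $m_n\sim\log n$ and $X_k\sim\log T_k$, all the assertions of Theorem \ref{critthm} follow.\qed

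\end{document}
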